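\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\fK{{\mathbf K}}
\def\fR{{\mathbf R}}
\def\fC{{\mathbf C}}
\def\cS{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\Si{{\mathcal S_\infty}}
\def\Bi{{\mathcal B_\infty}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Real arcs and asymptotic critical values]{The optimal growth of real arcs detecting asymptotic critical values}
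\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(n,d)$ be the least pole order with which real rational arcs reach every asymptotic critical value of every real polynomial of degree at most $d$ in $n$ variables. We prove that $D(n,d)^{1/(n-1)}\sim 2d$ as $n,d\to\infty$. In particular the arc space of Dias and Tib\u ar does not detect all these values. For the bifurcation values at infinity, including those which come from an unbounded singular locus, we show that pole order $(d-1)^{n-1}$ is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\bR^n\to\bR$ be a polynomial of degree at most $d$, where $n,d\ge2$. Its \emph{bifurcation locus} $B(f)$ consists of the finitely many values near which $f$ is not a locally trivial smooth fibration. Besides the critical values one has to account for the set $\Bi(f)$ of \emph{bifurcation values at infinity}. This set is hard to determine, and one encloses it in two finite sets,
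\[ \Bi(f)\subset\Si(f)\subset K_\infty(f). \]
The first records the failure of transversality to large spheres, and the second the failure of the Malgrange condition.

Jelonek and Kurdyka \cite{JK} showed that all values of $K_\infty(f)$ are reached by real rational arcs with a pole of order at most $(d+1)^n(d^n+2)^{n-1}$. The quantitative curve selection lemma of Basu and Roy \cite{BR} brings this down to $d^{O(n)}$. Let $\Arc^D_\infty(f)$ be the set of arcs of pole order at most $D$ along which the Malgrange condition fails, and let $b_0$ be the limit of $f$ along an arc (see \S\ref{ss:arcs}). These arcs have $n(1+dD)$ coefficients. The main theorem of Dias and Tib\u ar \cite[Theorem 3.4]{DT} states that
\begin{equation}\label{eq:DT}
\Si(f)\subset b_0(\Arc^D_\infty(f))\subset K_\infty(f)\qquad\text{for } D=d^{n-1}.
\end{equation}

Dias, Tanab\'e and Tib\u ar \cite{DTT} extended the method to mappings and left two points open. They observed that the proof of the first inclusion does not cover the values which come from unbounded branches of $\Sing f$. They also discussed, at the end of their paper, whether the second inclusion is an equality, and noted that counterexamples would be difficult to find.

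We settle both points for functions, and we find the growth of the least integer $D(n,d)$ for which the second inclusion is an equality for all $f$. Our main result, Theorem \ref{t:main}, says that for every $0<\delta<1$ there is $n_0$ such that
\[ \big((2-\delta)d\big)^{n-1}<D(n,d)\le(2d-3)^{n-1}\qquad\text{for all } n,d\ge n_0. \]
The upper bound holds for all $n$ and $d$, in a sharper form (Theorem \ref{t:upper}). It follows that the second inclusion in \eqref{eq:DT} is an equality if $n=2$ or $d\le3$. For large $n$ and $d$, equality requires a pole order which is larger by a factor $2^{n-o(n)}$.

Bifurcation values do not need this factor. Theorem \ref{t:S} proves the first inclusion in full, and in a smaller space:
\[ \Si(f)\subset b_0(\Arc^D_\infty(f))\qquad\text{for } D=(d-1)^{n-1}. \]
For even $n$ this pole order is optimal up to a factor $1+O(1/d)$, by Example \ref{ex:chain}.

The upper bound for $D(n,d)$ uses the critical point method over Puiseux series, as in \cite{BR}, with a B\'ezout count of the kind found in \cite{NR}. The use of A'Campo's theorem for the singular locus is modelled on L\^e's non-splitting argument \cite{Le}. Most of the work goes into the lower bound. It borrows from Chmutov \cite{Ch} the idea of adding polynomials in separate variables with matching critical values, and it relies on the existence of real varieties with many small components, for which see also \cite{BDIM}.

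\section{Regularity at infinity and rational arcs}

\subsection{Two sets of non-regular values}
For $a\in\bR^n$, the \emph{Milnor set} $M_a(f)$ is the set of $x\in\bR^n$ at which $\grad f(x)$ and $x-a$ are linearly dependent. Let $S_a(f)$ be the set of finite limits of $f$ along sequences in $M_a(f)$ which tend to infinity, and put $\Si(f)=\bigcap_aS_a(f)$. The set $K_\infty(f)$ of \emph{asymptotic critical values} consists of the finite limits of $f$ along sequences with $\|x\|\to\infty$ and $\|x\|\,\|\grad f(x)\|\to0$.

We use three known facts. The set $K_\infty(f)$ is finite \cite{KOS}. One has $\Bi(f)\subset\Si(f)$ and $B(f)\subset f(\Sing f)\cup\Si(f)$, see \cite[Theorem 2.5]{DT} and its proof. Along an analytic path in $M_a(f)$ which tends to infinity and on which $f$ has a finite limit, $\|x\|\,\|\grad f\|$ tends to $0$ \cite[Theorem 2.8]{DT}.

\subsection{The arc space}\label{ss:arcs}
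Following \cite{JK,DT}, let $\Arc^D_\infty(f)$ be the set of arcs
\[ \xi(t)=\sum_{-(d-1)D\le k\le D}a_kt^k,\qquad a_k\in\bR^n, \]
such that, as $t\to+\infty$, we have $\|\xi\|\to\infty$, $\|\xi\|\,\|\grad f(\xi)\|\to0$, and $f(\xi)$ has a finite limit $b_0(\xi)$. Rescaling $t$ so that $\sum_{k>0}\|a_k\|^2=1$ gives the algebraic set used in those papers, with the same image under $b_0$.

Let $\fK=\bR((\eps))$, let $\fR=\bigcup_e\bR((\eps^{1/e}))$ be the real closed field of Puiseux series, with $\eps>0$, and let $\fC=\fR[\sqrt{-1}]$. We write $v$ for the valuation with $v(\eps)=1$. An element is \emph{finite}, a \emph{unit}, or \emph{infinitesimal} if its valuation is $\ge0$, $=0$, or $>0$. We write $x\approx y$ if $x/y-1$ is infinitesimal.

The only extension of $\fK$ of degree $e$ inside $\fR$ is $\bR((\eps^{1/e}))$. Substituting a positive infinitesimal for $\eps$ is an automorphism of $\fR$ which rescales $v$. We use freely the transfer principle, and the extreme and intermediate value theorems for semi-algebraic functions over $\fR$, see \cite{BCR}.

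\begin{definition}
A \emph{Malgrange point} of $f$ with value $c\in\bR$ is a point $x\in\fR^n$ such that $v(\|x\|)<0$, while $f(x)-c$ and $\|x\|\,\|\grad f(x)\|$ are infinitesimal. Its \emph{pole order} is $-e\,v(\|x\|)$, where $e=[\fK(x):\fK]$.
\end{definition}

\begin{lemma}\label{l:trunc}
A value $c$ lies in $b_0(\Arc^D_\infty(f))$ if and only if it is the value of a Malgrange point of pole order at most $D$. It lies in $K_\infty(f)$ if and only if it is the value of some Malgrange point.
\end{lemma}

\begin{proof}
An arc $\xi$ gives the point $\xi(1/\eps)$. Conversely, expand a Malgrange point in powers of $t=\eps^{-1/e}$ and delete the terms of exponent less than $-(d-1)D$, as in \cite[Lemma 3.3]{JK}. This changes every polynomial of degree at most $d$ by $O(1/t)$, in particular $f$ and the $x_i\,\partial f/\partial x_j$. The second assertion follows from the first and the Curve Selection Lemma at infinity.
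\end{proof}

\section{Detecting values at infinity by parametrized curves}

\subsection{The Milnor curve and the singular locus}
Let $g$ be a polynomial of degree at most $d$ in $m$ variables, and put
\[ \Gamma_a(g)=\{(x,\lambda)\in\bC^m\times\bC^*\mid\grad g(x)=\lambda(x-a)\}, \]
where $\grad g$ is the vector of partial derivatives. This is the fibre over $a$ of the map $(x,\lambda)\mapsto x-\grad g(x)/\lambda$. For generic $a$ it is therefore a smooth curve or empty. The set
\[ Z_a(g)=\{x\in\bC^m\mid(x,0)\in\overline{\Gamma_a(g)}\} \]
then has at most $(d-1)^m$ points, by B\'ezout's theorem applied for small fixed $\lambda$.

\begin{lemma}\label{l:acampo}
Let $g$ be real and let $\Sigma=\{g=0,\ \grad g=0\}\subset\bC^m$. For generic $a\in\bR^m$, every point $x_0$ of $\Sigma\cap\bR^m$ nearest to $a$ belongs to $Z_a(g)$.
\end{lemma}

\begin{proof}
This is clear for constant $g$, so let $g$ be non-constant and $g(a)\ne0$. Let $W\subset T^*\bC^m$ be the closure of $\{(x,\mu\grad g(x))\mid x\in\bC^m,\ \mu\in\bC\}$. It is irreducible of dimension $m+1$, and $W\cap\{g=0\}$ has dimension $m$. Put $\rho=\frac12\sum(x_i-a_i)^2$. The graph $L=\{(x,x-a)\}$ of $d\rho$ meets $W\cap\{g=0\}$ in a finite set, since $a$ is generic.

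Suppose that $(x_0,x_0-a)\in W$. Then $W\cap L$ has positive dimension at this point, so it contains nearby points with $g(x)\ne0$. These are not critical for $g$, so they satisfy $\grad g(x)=\lambda(x-a)$ with $\lambda\ne0$. As $x\to x_0$ we get $\lambda\to0$. Hence $x_0\in Z_a(g)$.

Suppose now that $(x_0,x_0-a)\notin W$. Let $\mathcal A$ be the complex of vanishing cycles of $g$ with coefficients in $\bC$. It is supported on $\Sigma$, and its stalks are the reduced cohomologies of the Milnor fibres. Its micro-support lies in $W$ \cite[Th\'eor\`eme 3.4.2]{BMM}. Hence $\mathcal A$ has no vanishing cycles along $\rho$ at $x_0$ \cite[\S8.6]{KS}. This gives an isomorphism
\[ \mathcal A_{x_0}\cong R\Gamma(Y,\mathcal A),\qquad Y=\Sigma\cap\bar B\cap\{\rho=\rho(x_0)-\delta\}, \]
which commutes with the monodromy of $g$. Here $\bar B$ is a small closed ball centred at $x_0$, and $\delta>0$ is much smaller than its radius.

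By A'Campo's theorem \cite{AC}, the Lefschetz number of the monodromy on the reduced cohomology of the Milnor fibre is $-1$ at every point of $\Sigma$. Apply additivity of the Euler characteristic to each generalised eigen-summand of $\mathcal A$. Comparing Lefschetz numbers, we obtain $-1=-\chi(Y)$. But $Y$ is compact, invariant under conjugation, and has no real point, since $x_0$ is nearest to $a$. So $\chi(Y)$ is even, a contradiction.
\end{proof}

\begin{theorem}\label{t:S}
$\Si(f)\subset b_0(\Arc^D_\infty(f))$ for $D=(d-1)^{n-1}$.
\end{theorem}

\begin{proof}
Let $c\in\Si(f)$. Assume first that the real set $\Sing f\cap f^{-1}(c)$ is bounded. For generic $a\in\bR^n$, the value $c$ is the limit of $f$ along an unbounded real half-branch of $\Gamma_a(f)$. A real local parameter on the normalisation of the completed curve turns it into a point $(x,\lambda)$ over $\fK$. By \cite[Theorem 2.8]{DT}, $x$ is a Malgrange point. Let $D'=-v(x_i)$ be its pole order, where $x_i$ is a largest coordinate. Then $v(\lambda)>2D'$, so the function $\mu=\lambda/x_i^{d-2}$ has a zero of order greater than $dD'$ on this branch. The points of the branch with a given small value of $\mu$ are isolated solutions of the system $\grad f=\mu x_i^{d-2}(x-a)$, whose equations have degree at most $d-1$. Thus $dD'<(d-1)^n$, and $D'\le D$.

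Assume now that $\Sing f\cap f^{-1}(c)$ is unbounded. After permuting the coordinates and changing a sign, it has a point over $\fR$ with $x_1=1/\eps=\max|x_i|$. Put $g=f(1/\eps,x_2,\dots,x_n)-c$. The function $x_1$ has finitely many critical values on the manifold $f^{-1}(c)\setminus\Sing f$. Hence $\grad f$ vanishes at every point over $\fR$ where $g=0$ and $\grad g=0$.

By transfer, Lemma \ref{l:acampo} and the bound on $\#Z_a(g)$ hold for all $a$ outside a proper algebraic subset of $\fR^{n-1}$. We may thus take $a\in\bR^{n-1}$. A nearest point has norm $O(1/\eps)$ and lies in $Z_a(g)$. This set is defined over $\fK$ and has at most $(d-1)^{n-1}$ elements. We have found a Malgrange point with value $c$ and pole order at most $D$, and Lemma \ref{l:trunc} applies.
\end{proof}

\begin{example}\label{ex:chain}
Let $n$ be even, $q=d-1\ge2$, and
\[ f_n=x_1+x_1^qx_2+\dots+x_{n-1}^qx_n. \]
This variant of Broughton's polynomial has no critical point. Split its fibres according to whether $x_{n-1}=0$. By induction from $f_0=0$, the Euler characteristic with compact supports of $f_n^{-1}(0)$ differs by $\pm1$ from that of the other fibres. Hence $0\in B(f_n)$, and so $0\in\Si(f_n)$.

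Take an arc in some $\Arc^D_\infty(f_n)$, with coordinates of degrees $w_j$ in $t$, and let $w=\max w_j$. All partial derivatives have degree less than $-w$. Let $i\ge2$ be the first index with $qw_{i-1}<-w$. It exists because $\partial_nf_n=x_{n-1}^q$. The two terms of $\partial_jf_n$ must cancel for $j<i$, so $w_j=w_1(1-(-q)^j)/d$ for $j\le i$, and $w_i>0$. If $i<n$, then $\partial_if_n$ gives $w_{i+1}<-w$, and then $\partial_{i+1}f_n\to\infty$, which is impossible. Thus $i=n$ and $D\ge((d-1)^n-1)/d$.
\end{example}

\subsection{Reaching all asymptotic critical values}
Put
\[ D^*=\max_{0\le k\le n-1}\binom{n-1}{k}(d-1)^k(d-2)^{n-1-k}. \]
This is one term of a binomial expansion of $(2d-3)^{n-1}$. In particular $D^*\le d^{n-1}$ if $n=2$ or $d\le3$.

\begin{theorem}\label{t:upper}
$b_0(\Arc^{D}_\infty(f))=K_\infty(f)$ for every $D\ge D^*$.
\end{theorem}

\begin{proof}
Let $x^0$ be a Malgrange point with value $c$. After permuting coordinates, changing a sign and substituting for $\eps$, we may assume that $x^0$ lies in the cube
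\[ Q=\{x\in\fR^n\mid x_1=1/\eps,\ |x_i|\le1/\eps\}. \]
To each of the $2n$ polynomials $\pm\partial f/\partial x_i$ add $\eps^{d+1}$ times a generic real polynomial of degree $d-1$ in $x_2,\dots,x_n$, chosen independently. Call the results $g_j$. On $Q$ we have $g:=\max_jg_j=\max_i|\partial f/\partial x_i|+O(\eps^2)$.

Let $Y$ be the semi-algebraically connected component of $Q\cap\{g\le g(x^0)\}$ which contains $x^0$. On $Y$ the product $\|x\|\,\|\grad f\|$ is infinitesimal. Every real number in the interval $f(Y)$ therefore lies in the finite set $K_\infty(f)$. It follows that $f-c$ is infinitesimal on $Y$. So $Y$ consists of Malgrange points with value $c$.

Let $x$ minimise $g$ on $Y$. It is a local minimum of $g$ on $Q$, and it lies in the relative interior of a face of dimension $m\le n-1$. Let $g_0,\dots,g_k$ be the restrictions to this face of the polynomials attaining the maximum at $x$. Their gradients at $x$ are linearly dependent, so for some $\lambda\in\mathbb P^k$ we have
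\[ g_0(x)=\dots=g_k(x),\qquad\sum_j\lambda_j\grad g_j(x)=0. \]
For fixed $(x,\lambda)$ these are $k+m$ independent linear conditions on the coefficients of the $g_j$. For generic coefficients the system thus has finitely many solutions in $\fC^m\times\mathbb P^k(\fC)$. Our perturbations are Zariski dense in the space of coefficients, so we may assume this for all faces and all subsets of the $g_j$.

By the bihomogeneous B\'ezout theorem, the number of solutions is zero if $k>m$, and otherwise at most $\binom mk(d-1)^k(d-2)^{m-k}\le D^*$. The system is defined over $\fK$, so $[\fK(x):\fK]\le D^*$. Since $v(\|x\|)=-1$, Lemma \ref{l:trunc} ends the proof.
\end{proof}

\section{Polynomials which need long arcs}

We first reduce the lower bound to finding one system over $\fK$ whose real solutions are highly ramified (\S\ref{ss:models}). We then build a system in $b+1$ variables with about $2^b$ kinds of real solutions, counted with suitable weights, whose ramification indices are pairwise coprime (\S\ref{ss:block}). Finally we pass to a symmetric power, in which these indices multiply (\S\ref{ss:sym}).

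\subsection{Models}\label{ss:models}

\begin{definition}
A \emph{model of size $N\ge2$} consists of polynomials $\Phi,\psi\in\bR[\eps][z_1,\dots,z_N]$, a non-empty set $I\subset\{1,\dots,N\}$, weights $0<\omega_j\le1/5$ of the variables $z_j$, a number $M>0$, and a rational number $\vartheta>0$ with odd denominator $e$, such that:
\begin{enumerate}
\item[(M1)] the weighted degrees in $z$ of $\Phi$ and $\psi$ are at most $1$ and $1/5$ respectively;
\item[(M2)] some $z\in\fR^N$ with all $z_j\approx1$ satisfies $\partial_j\Phi(z)=0$ for $j\in I$;
\item[(M3)] if $z\in\fR^N$ has all $z_j\approx1$, and $v(\partial_j\Phi(z))\ge M$ for $j\in I$, then $v(\psi(z))=\vartheta$.
\end{enumerate}
The \emph{merit} of the model is $\mu=e\,\omega_1\cdots\omega_N$.
\end{definition}

No bound is imposed on the degrees in $\eps$.

\begin{proposition}\label{p:model}
Given a model of size $N$ and merit $\mu$, there are $C>0$ and $d_0$ with the following property. For all $n\ge3$ and $d\ge d_0$ there is a polynomial $f\colon\bR^n\to\bR$ of degree at most $d$ such that $0\in K_\infty(f)$ and every Malgrange point of $f$ has pole order at least $C(\mu/30)^{n/(N+1)}d^{n-1}$.
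\end{proposition}

\begin{proof}
\emph{Exponents.} Fix a small $\kappa>0$ depending on the model, and let $d\to\infty$. Choose an even integer $k\sim\kappa d$ and distinct primes
\[ s_j\sim(1-1/N)\omega_jd\quad(1\le j\le N),\qquad s\sim d/7,\qquad s'\sim d/7, \]
which do not divide $ek(2k^2-1)$. Put
\[ \alpha=2\vartheta-\sum_{j=1}^N\frac1{s_j},\qquad\beta=\sum_{j\in I}\frac{2k^2}{s_j},\qquad E=e\,s\,s_1\cdots s_N. \]
We choose $s$ after the $s_j$, so that it does not divide the numerators of $\alpha$ and $\alpha+\beta$. These choices are possible by the prime number theorem, since a non-zero integer of size $d^{O(1)}$ has boundedly many prime factors comparable with $d$.

Both $\alpha/s$ and $(\alpha+\beta)/s$ have denominator exactly $E$. For small $\kappa$ and large $d$ we have $0<\alpha<k/10$, $1<\beta<k/10$, $k<s$ and $E\ge\mu d^{N+1}/30$.

\emph{The polynomial.} Write $n=3+r(N+1)+r'$ with $0\le r'\le N$. The $n$ variables are $X$, $\lambda$, $\pi_1,\dots,\pi_{r+r'+1}$, and $y_{ij}$ for $1\le i\le r$, $1\le j\le N$. Put $\Xi=1+X^2$ and
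\[ z_{ij}=\begin{cases}\pi_i\,y_{ij}^{s_j}\,\Xi^k,&j\in I,\\ \pi_i\,y_{ij}^{s_j},&j\notin I,\end{cases}
\qquad
\Psi_i=\begin{cases}\psi(\pi_i^2,z_i)\prod_jy_{ij},&i\le r,\\ \pi_i,&i>r.\end{cases} \]
Here $z_i=(z_{i1},\dots,z_{iN})$, and $\pi_i^2$ takes the place of $\eps$. Define
\begin{gather*}
\cP=(\lambda^{s'}\Xi^{s'-1}-1)^2+(\pi_1^{2k}\Xi-1)^2+\pi_1^k\sum_{i,j}(z_{ij}-1)^2+\sum_{i=1}^{r+r'}(\pi_{i+1}^{2s}-\Psi_i^2-\pi_1^k)^2,\\
f=f_1+f_2,\qquad f_1=\pi_1^{k+2}\sum_{i=1}^r\Phi(\pi_i^2,z_i),\qquad f_2=\int_0^\lambda\cP\,d\lambda.
\end{gather*}
For small $\kappa$ we have $\deg z_{ij}\le(1-\frac1{2N})\omega_jd$. By (M1), $\deg f\le d$ for all $d\ge d_0$, with $d_0$ independent of $n$.

\emph{The valuations of a Malgrange point.} At such a point $\partial f/\partial\lambda=\cP$ is infinitesimal, and so is each of its non-negative terms. Suppose that $X$ is finite. Then $\lambda$ and $\pi_1$ are units and $z_{ij}\approx1$. If $\pi_i$ is a unit, then so are the $y_{ij}$, then $\Psi_i^2+\pi_1^k$, and then $\pi_{i+1}$. All coordinates would be finite, which is absurd.

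We may therefore rescale $v$ so that $v(X)=-k$. All partial derivatives of $f$, and all terms of $\cP$, now have valuation greater than $k$. Hence
\begin{equation}\label{eq:first}
v(\pi_1)=1,\quad v(\lambda)=2k\,\frac{s'-1}{s'}>\frac{3k}2,\quad z_{ij}\approx1,\quad v(\pi_{i+1}^{2s}-\Psi_i^2)>\frac k2.
\end{equation}
Put $\nu_i=v(\pi_i)$. Let $i\le r$ and assume inductively that $0<\nu_i\le1$. Then $v(y_{ij})$ equals $(2k^2-\nu_i)/s_j$ for $j\in I$, and $-\nu_i/s_j$ otherwise. In particular $v(y_{ij})<k/10$, and $\prod_jy_{ij}$ is finite. It follows that $y_{ij}\,\partial f_2/\partial y_{ij}$ is a finite multiple of $\lambda$, so $v(\partial f_2/\partial y_{ij})>k$. The same must hold for
\[ \partial f_1/\partial y_{ij}=\pi_1^{k+2}\,s_j\,z_{ij}\,y_{ij}^{-1}\,\partial_j\Phi(\pi_i^2,z_i). \]
For $j\in I$ and large $d$, this gives
\[ v(\partial_j\Phi(\pi_i^2,z_i))>(2k^2-1)/s_j-2\ge2M\ge Mv(\pi_i^2). \]
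By (M3), transported by the substitution $\eps\mapsto\pi_i^2$, we get $v(\psi(\pi_i^2,z_i))=2\vartheta\nu_i$. Thus $v(\Psi_i)=\alpha\nu_i+\beta<k/5$, and \eqref{eq:first} yields
\[ \nu_{i+1}=(\alpha\nu_i+\beta)/s\in\;]0,1]. \]
Since $\nu_1=1$, induction shows that $\nu_{i+1}$ has denominator exactly $E^i$. For $i>r$ we have $\nu_{i+1}=\nu_i/s$. The valuations of the coordinates therefore generate a group containing $1/(s's^{r'}E^r)$. The pole order is at least $k\,s's^{r'}E^r$. This is the required bound, because $2+r'+r(N+1)=n-1$.

\emph{Existence of a Malgrange point.} Take $\pi_1=\eps$, and choose $X$ and $\lambda$ so that the first two squares in $\cP$ vanish. Given $\pi_i$ with $i\le r$, take $z_i$ from (M2) with $\eps$ replaced by $\pi_i^2$, and obtain the $y_{ij}$ by extracting odd roots. For every $i$, choose $\pi_{i+1}$ with $\pi_{i+1}^{2s}=\Psi_i^2+\pi_1^k$. The valuations are as above. In particular the norm of this point has valuation $-k$, and $f$ is infinitesimal.

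We have $v(\partial f/\partial\lambda)>k$, since $z_{ij}\approx1$. Let $y$ be any other variable. Then $v(y)<k/10$ and $y\,\partial f_2/\partial y$ is a finite multiple of $\lambda$, so $v(\partial f_2/\partial y)>k$. If $y=y_{ij}$ with $j\in I$, then $\partial f_1/\partial y=0$. Otherwise $v(y)\le1$ and $v(y\,\partial f_1/\partial y)\ge k+2$. So this is a Malgrange point with value $0$.
\end{proof}

\subsection{A system with many kinds of real solutions}\label{ss:block}

Fix $\ell\ge1$ and a large integer $b$. Put
\[ q_l=\frac{2^{\ell+1-l}-1}{2^{\ell+1}-1},\qquad\Lambda_\ell=\sum_{l=0}^\ell q_l=2-\frac{\ell+1}{2^{\ell+1}-1}. \]
A \emph{state} is a map $\sigma\colon\{1,\dots,b\}\to\{0,\dots,\ell\}$. Its support is $J_\sigma=\{j\mid\sigma(j)>0\}$, and its weight is $\prod_jq_{\sigma(j)}$. The weights add up to $\Lambda_\ell^b$. Sort the states by the numbers $h_l=\#\sigma^{-1}(l)$ and $\varsigma=\sum_{j\in J_\sigma}j$. One class $\cS$ then consists of $c$ states of a common weight $W\le1$, with
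\begin{equation}\label{eq:cW}
cW\ge\Lambda_\ell^b/(b+1)^{\ell+2}.
\end{equation}
For large $b$ we have $c\ge2$, so the common size $h$ of the supports is positive. For $\sigma\in\cS$ put
\[ Q_\sigma(Y)=\prod_{j\in J_\sigma}(Y-j)=Y^h-\varsigma Y^{h-1}+\cdots. \]

\emph{Exponents and scales.} Keeping these data fixed, let $m$ be an integer which tends to infinity. Put $a_l=(2^{\ell+1-l}-1)m$, so that $a_{\ell+1}=0$, $a_l=2a_{l+1}+m$ and $a_l=q_la_0$. Our variables are $x_0,\dots,x_b$. Put $\Pi=\prod_{j=1}^bx_j^{2^j}$, and let $\gamma$ be its degree. For $\sigma\in\cS$ choose odd primes $p_{j\sigma}$, all distinct, with
\[ p_{0\sigma}\sim\frac{a_0}{13\gamma},\qquad p_{j\sigma}\sim a_{\sigma(j)},\quad p_{j\sigma}<a_{\sigma(j)}\quad(1\le j\le b). \]
For $j\ge1$ the integer $k_{j\sigma}=p_{j\sigma}-2a_{\sigma(j)+1}$ satisfies $0<k_{j\sigma}<m$.

Next choose integers $B_{\ell-1},\dots,B_0$ in this order, each sufficiently large with respect to all the preceding data. For any state $\sigma$ put
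\[ A_l=\sum_{i<l}B_i,\qquad\tau_\sigma=\sum_j2^jA_{\sigma(j)}=\sum_lB_l\sum_{\sigma(j)>l}2^j. \]
Distinct states satisfy $|\tau_\sigma-\tau_{\sigma'}|\ge B_{\ell-1}/2$. If their supports differ, then $|\tau_\sigma-\tau_{\sigma'}|\ge B_0/2$.

The valuation of $x_0$ will select a state. Number the states of $\cS$ so that $\tau_1<\dots<\tau_c$, and put
\[ \theta_i=x_0^{2(c-i)}\prod_{k<i}\eps^{\tau_k+\tau_{k+1}},\qquad\Theta=\sum_i\theta_i,\qquad\chi_i=\theta_i/\Theta. \]
The $\chi_\sigma$ are non-negative on $\fR$ and add up to $1$. Since $v(\theta_{i+1}/\theta_i)=\tau_i+\tau_{i+1}-2v(x_0)$, we have
\begin{equation}\label{eq:chi}
v(\chi_{\sigma'})\ge|\tau_\sigma-\tau_{\sigma'}|-2c\qquad\text{whenever } |v(x_0)-\tau_\sigma|\le1.
\end{equation}

\emph{Nested squares.} For $1\le j\le b$ and $0\le l\le\ell$ put $\xi_{jl}=\eps^{-A_l}x_j$ and
\[ \varphi_{jl}=\eps^{3m}(g_{jl}+\xi_{jl}^m)+\eps^{-1}\sum_{\sigma\in\cS}\chi_\sigma\,\xi_{jl}^{k_{j\sigma}}, \]
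where $g_{j0}=\sum_{\sigma\in\cS}\chi_\sigma Q'_\sigma(j)$ and $g_{jl}=1$ for $l>0$. With $V_l=2a_{l+1}B_l-6m$, define
\[ w_{j\ell}=1+\varphi_{j\ell},\qquad w_{jl}=1+\eps^{V_l}\varphi_{jl}\,w_{j,l+1}^2\quad(0<l<\ell),\qquad u_j=\eps^{V_0}\varphi_{j0}\,w_{j1}^2. \]
Thus $u_j$ is a polynomial of degree $a_0$ in $x_j$. Its coefficients are rational functions of $x_0$, of degree bounded independently of $m$, whose denominators divide $\Theta^{2^{\ell+1}}$.

Put $U_i=V_i+3m$ and $H_l=\sum_{i<l}U_i$. For $1\le l\le\ell$, let $C_l\in\eps\bZ[\eps]$ be the value of $\eps^{U_0}w_1^2$ given by the recursion $w_l=0$, $w_i=1+\eps^{U_i}w_{i+1}^2$. It depends on neither $j$ nor $\sigma$.

\begin{lemma}\label{l:fold}
Let $\sigma\in\cS$ and $l=\sigma(j)$. Let $x_0,x_j\in\fR$ satisfy $|v(x_0)-\tau_\sigma|\le1$ and $|v(x_j)-A_l|\le1$. If $l=0$, then $u_j\approx\eps^{-1}\xi_{j0}^{p_{j\sigma}}$. If $l>0$, then $w_{jl}-1\approx\eps^{-1}\xi_{jl}^{p_{j\sigma}}$, the element $u_j$ is infinitesimal, and
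\begin{equation}\label{eq:fold}
u_j/Q_\sigma'(j)=C_l+\kappa_j\,\eps^{H_l}w_{jl}^2+O(\eps^{H_\ell+2})
\end{equation}
for some positive unit $\kappa_j$.
\end{lemma}

\begin{proof}
For $i>l$ we have $v(\xi_{ji})\le1-B_l$, so $\varphi_{ji}\approx\eps^{3m}\xi_{ji}^m$. Descending induction gives, for these $i$,
\[ w_{ji}\approx\eps^{3m}\xi_{ji}^{a_i},\qquad\eps^{V_{i-1}}w_{ji}^2\approx\xi_{j,i-1}^{2a_i}. \]
Next, $|v(\xi_{jl})|\le1$. The term of $\varphi_{jl}$ indexed by $\sigma$ has valuation less than $m$, and by \eqref{eq:chi} all other terms have valuation at least $2m$. So $\varphi_{jl}\approx\eps^{-1}\xi_{jl}^{k_{j\sigma}}$. As $k_{j\sigma}+2a_{l+1}=p_{j\sigma}$, the two relations with $\approx$ follow.

Let $l>0$. For $i<l$ we have $v(\xi_{ji})\ge B_i-1$. Also $g_{j0}-Q'_\sigma(j)$ involves only the states whose support differs from $J_\sigma$. By \eqref{eq:chi} we obtain
\[ \varphi_{j0}=\eps^{3m}Q_\sigma'(j)(1+\delta_0),\qquad\varphi_{ji}=\eps^{3m}(1+\delta_i)\quad(0<i<l),\qquad v(\delta_i)\ge B_i/3. \]
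Thus $u_j/Q'_\sigma(j)=\eps^{U_0}(1+\delta_0)w_{j1}^2$, and $w_{ji}=1+\eps^{U_i}(1+\delta_i)w_{j,i+1}^2$ for $0<i<l$. Since $v(w_{jl})\ge-1-a_l$, the element $\eps^{U_{l-1}}w_{jl}^2$ is infinitesimal, and so is $u_j$.

Replacing $w_{jl}$ by $0$ in this recursion lowers the result by $\kappa_j\eps^{H_l}w_{jl}^2$, with $\kappa_j\approx2^{l-1}$. Replacing then $\delta_i$ by $0$ changes it by $O(\eps^{H_{i+1}}\delta_i)$. This is $O(\eps^{H_\ell+2})$, because $H_\ell-H_{i+1}$ was fixed before $B_i$ was chosen. After all these replacements the result is $C_l$.
\end{proof}

\emph{The equations.} Put $\eta=\sum_{l\ge1}h_lC_l+\eps^{H_\ell+1}$. Let $\mathcal L$ be the affine space of vectors $(Q(1),\dots,Q(b))$, where $Q=Y^h+(\eta-\varsigma)Y^{h-1}+\cdots$ has arbitrary lower coefficients. It is the graph of an affine map over $\bR[\eps]$, which we write as $u_j=L_j(u_1,\dots,u_{h-1})$ for $h\le j\le b$.

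For any $\sigma\in\cS$, Lagrange interpolation of $Q-Q_\sigma$ on $J_\sigma$ shows that $\mathcal L$ is also defined by
\begin{gather}
\sum_{j\in J_\sigma}\frac{u_j}{Q_\sigma'(j)}=\eta,\label{eq:L1}\\
u_i=Q_\sigma(i)\Big(1+\sum_{j\in J_\sigma}\frac{u_j}{(i-j)Q_\sigma'(j)}\Big)\qquad(i\notin J_\sigma).\label{eq:L2}
\end{gather}
With $p=\max_\sigma p_{0\sigma}$, define two polynomials over $\bR[\eps,\eps^{-1}]$:
\begin{align*}
F&=\Theta^{2^{\ell+1}}\sum_{j=h}^b\int_0^{x_j}\big(u_j-L_j(u_1,\dots,u_{h-1})\big)\,dx_j,\\
G&=\Theta\,\Pi^{2p}\Big(\sum_{\sigma\in\cS}\chi_\sigma\,(x_0/\Pi)^{2p_{0\sigma}}-\eps^2\Big).
\end{align*}
Each $u_j$ depends only on $x_0$ and $x_j$, and $\Theta>0$ on $\fR$. So the equations $\partial F/\partial x_j=0$ for $j\ge h$ say exactly that $u\in\mathcal L$. Give $x_0$ the degree $\gamma$, and the other variables the degree $1$. For large $m$ we have
\begin{equation}\label{eq:deg}
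\deg F\le a_0+O(1),\qquad\deg G\le a_0/6.
\end{equation}

\begin{definition}
Let $\sigma\in\cS$. A \emph{solution of kind $\sigma$} is a point $x\in\fR^{b+1}$ such that $G=0$, $\partial F/\partial x_j=0$ for $j\ge h$, $|v(x_0)-\tau_\sigma|\le1$, and each $v(x_j)$ with $j\ge1$ is within $1$ of one of the numbers $A_l$.
\end{definition}

\begin{lemma}\label{l:block}
Solutions of every kind $\sigma\in\cS$ exist, and they all satisfy
\begin{equation}\label{eq:val}
v(x_j)=A_{\sigma(j)}+\frac1{p_{j\sigma}}\quad(j\ge1),\qquad v(x_0)=\tau_\sigma+\sum_{j=0}^b\frac{2^j}{p_{j\sigma}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a solution of kind $\sigma$. The terms of the sum in $G$ are non-negative and $\chi_\sigma\approx1$, so $v(x_0/\Pi)\ge1/p_{0\sigma}$. By \eqref{eq:chi} the other terms then have valuation greater than $2$. Hence $v(x_0/\Pi)=1/p_{0\sigma}$. Let $\sigma'$ be the state with $|v(x_j)-A_{\sigma'(j)}|\le1$ for all $j\ge1$. Then $|\tau_\sigma-\tau_{\sigma'}|\le\gamma+2$, so $\sigma'=\sigma$, and Lemma \ref{l:fold} applies to every $j$.

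By \eqref{eq:fold} and the choice of $\eta$, the difference of the two sides of \eqref{eq:L1} is
\begin{equation}\label{eq:sos}
\sum_{j\in J_\sigma}\kappa_j\,\eps^{H_{\sigma(j)}}w_{j,\sigma(j)}^2-\eps^{H_\ell+1}+O(\eps^{H_\ell+2}).
\end{equation}
This vanishes and the $\kappa_j$ are positive units, so all the $w_{j,\sigma(j)}$ with $j\in J_\sigma$ are infinitesimal. For $i\notin J_\sigma$, \eqref{eq:L2} gives $u_i\approx Q_\sigma(i)$. By Lemma \ref{l:fold}, $\eps^{-1}\xi_{j,\sigma(j)}^{p_{j\sigma}}$ is thus a unit for every $j\ge1$. This proves \eqref{eq:val}.

For existence, put $x_j=\eps^{A_{\sigma(j)}+1/p_{j\sigma}}y_j$ and $x_0=\eps^{1/p_{0\sigma}}\Pi\,y_0$, with units $y_0,\dots,y_b$. For $0\le\delta\le\eps^{1/4}$, consider the $b+1$ equations $G=0$, \eqref{eq:L2}, and $w_{j,\sigma(j)}=\delta$ for $j\in J_\sigma$. Divide the first by $\eps^2\Theta\Pi^{2p}$, and clear denominators by powers of $\Theta/\theta_\sigma\approx1$. By \eqref{eq:chi} and Lemma \ref{l:fold}, we get Laurent polynomial equations in $y$ with finite coefficients, which reduce modulo infinitesimals to
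\[ y_0^{2p_{0\sigma}}=1,\qquad y_i^{p_{i\sigma}}=Q_\sigma(i)\quad(i\ge1,\ i\notin J_\sigma),\qquad y_j^{p_{j\sigma}}=-1\quad(j\in J_\sigma). \]
The primes are odd, so this system has a simple real solution. By Hensel's lemma it lifts to a solution $y(\delta)$. The lift is unique in a ball of small real radius, so it is semi-algebraic and continuous in $\delta$. At $y(\delta)$, the expression \eqref{eq:sos} is negative for $\delta=0$ and positive for $\delta=\eps^{1/4}$. Hence \eqref{eq:L1} holds for some $\delta$.
\end{proof}

\subsection{The symmetric power}\label{ss:sym}

We now take one solution of each kind and forget their order. This gains a factor $c!$ in the product of the weights.

\begin{proposition}\label{p:sym}
There is a model of size $N=(b+1)c+7$ and merit at least $(cW/39)^c/(21N^7)$.
\end{proposition}

\begin{proof}
\emph{Coordinates on the quotient.} Let $x=(x_{ji})$ be a matrix of variables, with rows $0\le j\le b$ and columns $1\le i\le c$. Let $s_{jk}$, for $1\le k\le c$, be the elementary symmetric functions of row $j$. The group $\mathfrak G=\mathfrak S_c^{b+1}$ permutes the entries within each row. Its diagonal subgroup $\mathfrak D$ has index $c!^b$ and is the stabiliser of
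\[ T=\sum_ix_{0i}(x_{1i}+\dots+x_{bi}). \]
For a $\mathfrak D$-invariant polynomial $A$ we use Lagrange's classical formulas
\[ q=\prod_{g\in\mathfrak G/\mathfrak D}(Z-gT),\qquad\Delta=\frac{\partial q}{\partial Z},\qquad A^\sharp=\sum_{g\in\mathfrak G/\mathfrak D}gA\prod_{g'\ne g}(Z-g'T). \]
These are polynomials in the $s_{jk}$ and $Z$, and $A^\sharp=\Delta A$ when $Z=T$. Let $\mathbf F$ be the sum of $F$ over the columns, and $\mathbf G$ the sum of $G^2$ over the columns. With six further variables $\lambda_1,\lambda_2,\lambda_3,\zeta_1,\zeta_2,\zeta_3$, put
\begin{gather*}
P=(\lambda_2-1)^2+(\mathbf G^\sharp)^2+(\zeta_2\Delta-1)^2+\Big(\zeta_3\prod_{j,k}s_{jk}-1\Big)^2,\\
\Phi=\lambda_1q+\lambda_2(\mathbf F^\sharp-\zeta_1\Delta)+\lambda_3P+\lambda_3^3/3,\qquad\psi=s_{0c}.
\end{gather*}
Let $I$ consist of $\lambda_1,\lambda_2,\lambda_3$, $Z$, and the $s_{jk}$ with $j\ge h$. Call a point of $\fR^N$ \emph{stationary} if the derivatives of $\Phi$ in these variables vanish. As $\partial\Phi/\partial\lambda_3=P+\lambda_3^2$, this means that
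\begin{equation}\label{eq:stat}
\lambda_3=P=q=0,\qquad\mathbf F^\sharp=\zeta_1\Delta,\qquad\lambda_1\,d'q+\Delta\,d'(\mathbf F^\sharp/\Delta)=0,
\end{equation}
where $d'$ is the differential in $Z$ and the $s_{jk}$ with $j\ge h$. Note that $P=0$ forces $\Delta\ne0$.

Suppose that $(s,Z)=(s(x),T(x))$ for a matrix $x$ over $\fR$, and that $\Delta\ne0$ there. The entries of each row are distinct, since a transposition in one row is not in $\mathfrak D$ and $Z$ is a simple root of $q$. So the entries of $x$ are local coordinates on $\{q=0\}$, and fixing the $s_{jk}$ with $j<h$ amounts to fixing the rows $j<h$. Therefore $(s,Z)$ extends to a solution of \eqref{eq:stat} if and only if every column of $x$ satisfies $G=0$ and $\partial F/\partial x_j=0$ for $j\ge h$.

\emph{A stationary point.} Take as columns one solution of each kind. By \eqref{eq:val}, the products $x_{0i}x_{ji'}$ with $j\ge1$ have distinct valuations, since the primes are distinct. Hence $T\ne gT$ at this matrix for $g\notin\mathfrak D$. So $\Delta\ne0$, and we obtain a stationary point $z^0$.

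To row $j\ge1$ attach the $c$ \emph{reference numbers} $A_{\sigma(j)}$, $\sigma\in\cS$, and to row $0$ the numbers $\tau_\sigma$. Let $n_{jk}$ be the sum of the $k$ smallest reference numbers of row $j$. Within each row our matrix has distinct valuations. So at $z^0$ the difference $v(s_{jk})-n_{jk}$ is positive and $O(1/m)$. Define a box $\mathcal B\subset\fR^N$ by
\[ |s_{jk}|\le\eps^{n_{jk}},\qquad|\zeta_3|\le\eps^{-1-\sum n_{jk}}, \]
and by bounding the other variables by a very negative integer power of $\eps$. For large $m$, each coordinate of $z^0$ is infinitesimal relative to its bound.

\emph{All stationary points in $\mathcal B$.} At such a point $\zeta_3\prod s_{jk}=1$, so $n_{jk}\le v(s_{jk})\le n_{jk}+1$. As $q=0$, there is a matrix $x$ over $\fC$ with $(s,Z)=(s(x),T(x))$. The Newton polygon of row $j$ lies between the convex functions $k\mapsto n_{jk}$ and $k\mapsto n_{jk}+1$. Hence the ordered valuations of each row are within $1$ of its ordered reference numbers. In particular the valuations in row $0$ are distinct.

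The conjugate matrix equals $gx$ for some $g\in\mathfrak G$, and has the same value of $T$. Since $\Delta\ne0$, we have $g\in\mathfrak D$. Conjugation preserves valuations, so $g=1$ and $x$ has entries in $\fR$. Its columns are therefore solutions, one of each kind. By Lemma \ref{l:block},
\[ v(\psi)=\vartheta:=\sum_{\sigma\in\cS}\Big(\tau_\sigma+\sum_{j=0}^b\frac{2^j}{p_{j\sigma}}\Big), \]
and $\vartheta$ has the odd denominator $e=\prod_{j,\sigma}p_{j\sigma}$.

Let $\psi_-$ and $\psi_+$ be the minimum and maximum of $|\psi|$ on the stationary points of $\mathcal B$. The part of $\mathcal B$ where $|\psi|\le\psi_-/2$ or $|\psi|\ge2\psi_+$ is closed, bounded, and has no stationary point. On it $\sum_{j\in I}(\partial_j\Phi)^2$ is bounded below by a positive element of $\fR$. Consequently $v(\psi)=\vartheta$ at every point of $\mathcal B$ where these derivatives have sufficiently large valuation.

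Now write each variable as its bound in $\mathcal B$ times $z_j-1$, and multiply $\Phi$ by a power of $\eps$ to remove negative exponents. Then (M2) and (M3) hold. This change does not increase weighted degrees.

\emph{Weights.} With the degrees used in \eqref{eq:deg}, give $s_{jk}$ the weight $(1-3/N)\deg(s_{jk})/a_0$. Give $Z$ the weight $1/(Nc!^b)$, and the six other variables the weight $1/N$. As $m\to\infty$, the weighted degrees of $q$ and $\Delta$ are at most $1/N+o(1)$, and that of $A^\sharp$ is at most
\[ 1/N+(1-3/N)\deg(A)/a_0+o(1). \]
By \eqref{eq:deg}, the term $\lambda_2\mathbf F^\sharp$ has weighted degree at most $1-1/N+o(1)$, and $\lambda_3(\mathbf G^\sharp)^2$ at most $2/3+1/N+o(1)$. The other terms of $\Phi$ have weighted degree at most $5/N+o(1)$, and $\psi$ has weighted degree $o(1)$. So (M1) holds for large $m$.

Finally $e\sim\big(a_0^{b+1}W/(13\gamma)\big)^c$, and the product of the weights is
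\[ (1-3/N)^{N-7}\,\frac{\gamma^c\,c!^{b+1}}{a_0^{(b+1)c}}\cdot\frac1{N^7c!^b}. \]
The merit thus tends to $(1-3/N)^{N-7}N^{-7}c!\,(W/13)^c$. We conclude by $(1-3/N)^{N-7}>1/21$ and $c!\ge(c/3)^c$.
\end{proof}

\subsection{The optimal growth}
Recall that $D(n,d)$ is the least $D$ such that $b_0(\Arc^D_\infty(f))=K_\infty(f)$ for all real polynomials $f$ of degree at most $d$ in $n$ variables.

\begin{theorem}\label{t:main}
For every $0<\delta<1$ there is $n_0$ with the following property. For all $n,d\ge n_0$ there is a polynomial $f\colon\bR^n\to\bR$ of degree at most $d$ such that
\[ 0\in K_\infty(f),\qquad\Arc^D_\infty(f)=\emptyset\quad\text{for all } D\le\big((2-\delta)d\big)^{n-1}. \]
Consequently $((2-\delta)d)^{n-1}<D(n,d)\le D^*\le(2d-3)^{n-1}$, and
\[ \lim_{n,d\to\infty}\frac{D(n,d)^{1/(n-1)}}{d}=2. \]
\end{theorem}

\begin{proof}
Choose $\ell$ with $\Lambda_\ell>2-\delta$. By \eqref{eq:cW}, the models of Proposition \ref{p:sym} satisfy
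\[ \liminf_{b\to\infty}(\mu/30)^{1/(N+1)}\ge\Lambda_\ell. \]
Fix one with $(\mu/30)^{1/(N+1)}>2-\delta$, and apply Proposition \ref{p:model}. Its constants $C$ and $d_0$ do not depend on $n$. So for all large $n$ and all $d\ge d_0$, its lower bound exceeds $((2-\delta)d)^{n-1}$. Lemma \ref{l:trunc} gives the first assertion, and Theorem \ref{t:upper} gives the upper bound.
\end{proof}

\begin{remark}
For these polynomials the second inclusion in \eqref{eq:DT} is strict, and $\Si(f)=\emptyset$ by Theorem \ref{t:S}. Theorem \ref{t:main} determines $D(n,d)$ up to a factor $2^{o(n)}$ when both $n$ and $d$ are large. We do not know its exact value, nor its growth in $n$ for a fixed small degree.
\end{remark}

\end{document}
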